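# Exact formulae and sharp Szegő theorems for a class of Fredholm Pfaffians

Claude

*Autonomous unpublished manuscript*

**Abstract.** FitzGerald, Tribe and Zaboronski found two-term asymptotics for the bulk and edge Fredholm Pfaffians built from a probability density $\rho$ and a thinning parameter $p$. We prove an exact formula for these Pfaffians which allows $\rho$ to change sign. It shows that positivity can be dropped for $p\le\frac12$, as they conjectured, provided the symbol stays positive. For $p>\frac12$ a condition on complex zeros is needed, and we give a counterexample without it. We also weaken the moment assumptions and prove analyticity of both coefficients across $p=\frac12$. For unimodal densities in the bulk we obtain necessary and sufficient conditions for the expansion at every $p$.

## 1. Introduction

This paper examines how far the two Szegő-type theorems for Fredholm Pfaffians in [12] can be extended.

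**Background.** Gap probabilities for coalescing and annihilating Brownian motions, for real Ginibre eigenvalues and for real zeros of Gaussian power series are Fredholm Pfaffians $P(L)$, where $L$ is the size of the gap. Using Kac's random walk method [16], FitzGerald, Tribe and Zaboronski [12] proved that
$$\log P(L)=-\kappa_1L+\kappa_2+o(1)$$
for two classes of kernels built from a probability density $\rho$. They assume a first moment for $p<\frac12$, a fourth moment for $p=\frac12$, and Cramér's condition for $p>\frac12$. They conjecture that positivity of $\rho$ is unnecessary, and ask whether $\kappa_1$ is analytic in $p$.

**Main results.** Theorem 1 is an identity valid for every $L$. From it we obtain:

- the expansion for signed $\rho$, with no moment assumption for $p<\frac12$ and a second moment for $p=\frac12$ (Theorem 2);
- analyticity of both coefficients and a uniform exponential error term, when $\rho$ has an exponential moment (Theorem 3);
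- converse statements, and the asymptotics for $p>\frac12$ when Cramér's condition fails (Theorem 4).

**Approach to the proofs.** The Pfaffian is a linear combination of two scalar determinants. A Wiener–Hopf factorisation turns these into $\operatorname{Det}(I\pm H_L)$, where $H_L$ is a Hankel operator that becomes small as $L\to\infty$. For $p<\frac12$ the two determinants are added, and for $p>\frac12$ they are subtracted. As $p\to\frac12$, one eigenvalue of $H_L$ tends to $1$ and splits off.

**Literature review.** The closest work after [12] is by Bothner and Jaconelli [7], who build on [6] and use Riemann–Hilbert methods. They do not need positivity. However, they have no thinning parameter, and their symbols are analytic with modulus strictly below one, which excludes $\int\rho=1$. Neither a vanishing symbol nor the cancellation for $p>\frac12$ arises there.

Decompositions like our Proposition 7 are known for the orthogonal ensembles [13], the real Ginibre edge [1] and the sech kernel [9]. Formula (8) is of Ferrari–Spohn type [11, 6]. Proposition 8 is a relative of the Geronimo–Case and Borodin–Okounkov identity [14, 5]. In the bulk, its product form is due to Basor and Chen [2] and Basor and Widom [4], and its discrete analogue to Basor and Ehrhardt [3]. The algebra $\mathcal A$ below is taken from [4], and the commutator calculation follows Helton and Howe [15]. The determinant analogue of Theorem 4(a) is Ibragimov's theorem; see [8].

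**Paper organisation.** Section 2 states the results and Section 3 applies them. Sections 4–6 contain the proofs.

## 2. Statement of results

### 2.1. Classes of kernels

Throughout, $0<p<1$ and
$$q=1-p,\qquad s=1-2p,\qquad \beta=4pq=1-s^2,\qquad \lambda=\sqrt\beta .$$
We write $\hat u(k)=\int e^{ikx}u(x)\,dx$ and $\tilde v(k)=v(-k)$. For an antisymmetric $K\in C^2$ put
$$\mathbf K(x,y)=\begin{pmatrix}\operatorname{sgn}(y-x)+K&-\partial_2K\\-\partial_1K&\partial_1\partial_2K\end{pmatrix},$$
$$\operatorname{Pf}_{J}(\mathbf J-p\mathbf K)=\sum_{n\ge0}\frac{(-p)^n}{n!}\int_{J^n}\operatorname{pf}\big(\mathbf K(x_i,x_j)\big)_{i,j\le n}\,dx .$$
Here $J$ is a bounded interval. On a half-line the Pfaffian is defined as the limit over bounded intervals.

We always assume that $\rho\in C^1\cap L^1\cap L^\infty$ is real and $\int\rho=1$. The following are the two classes of [12], with positivity removed.

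*Bulk.* The function $\rho$ is even, $K(x,y)=-2\int_0^{y-x}\rho$, and $P(L)=\operatorname{Pf}_{[0,L]}(\mathbf J-p\mathbf K)$. Put $r=\rho$ and $b(k)=1$.

*Edge.* Here $\rho\in H^1$. With $\Phi(x)=\int_{-\infty}^x\rho$,
$$K(x,y)=\int_0^\infty\big[\Phi(x+z)\rho(y+z)-\Phi(y+z)\rho(x+z)\big]dz,$$
and $P(L)=\operatorname{Pf}_{[-L,\infty)}(\mathbf J-p\mathbf K)$. Put $r(x)=\int\rho(y)\rho(y-x)\,dy$ and $b(k)=\lambda\hat\rho(-k)$.

In both cases let $\psi=1-\beta\hat r$ and $M(z)=\int e^{zx}r(x)\,dx$. We use four conditions.

- **(A)** $\int|x|\rho^2<\infty$.
- **(B)** $\psi(k)>0$ for all real $k\ne0$.
- **(V)** $\int x^2|\rho|<\infty$ and $\sigma^2:=\int x^2r>0$.
- **(C)** For some $\phi>0$, both $\int e^{\phi|x|}|\rho|$ and $\int|x|e^{\phi|x|}|r|$ are finite, the only zeros of $\psi$ in $|\operatorname{Im}k|\le\phi$ are $\pm i\phi$, and $M'(\phi)\ne0$.

Condition (V) implies (A), and (C) implies (A) and (B). For a probability density, (B) is automatic. Since then $|\hat r(\xi+iz)|<M(z)$ for real $\xi\ne0$, condition (C) reduces to *Cramér's condition*: $\beta M(\phi)=1$ and $M'(\phi)<\infty$ for some $\phi>0$.

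### 2.2. An exact formula

Assume (A) and (B), and also (V) if $p=\frac12$. Let $c$ be the continuous function with $\hat c=-\log\psi$. For a probability density, $c=\sum_n\beta^nr^{*n}/n$. Put
$$f(k)=\exp\Big(-\int_0^\infty e^{ikx}c(x)\,dx\Big),\qquad R=b\,\tilde f/f .$$
Then $\psi=f\tilde f$ and $f(0)=|s|$. When $p=\frac12$, real $k$ is reached by continuity from $\operatorname{Im}k>0$.

The function $R$ is the Fourier transform of a finite measure, whose density on $(0,\infty)$ we call $h$. The operator $H_L$ on $L^2(0,\infty)$ with kernel $h(L+x+y)$ is Hilbert–Schmidt. As usual for such kernels, we set
$$\operatorname{Det}(I\pm H_L)=\exp\Big(\pm\tfrac12\int_L^\infty h\Big)\,{\det}_2(I\pm H_L).$$

In the bulk, define
$$Z=\frac1q\exp\Big(\frac12\int_0^\infty c(x)\big(xc(x)-1\big)dx\Big)\times\begin{cases}1,&p\ne\frac12,\\ 2^{-1/2},&p=\frac12.\end{cases}\tag{1}$$
At the edge, $Z$ is (1) multiplied by $\sqrt q\,e^{-\Theta/2}$, where
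$$\Theta=\int x\rho(x)\rho^\#(x)\,dx,\qquad \widehat{\rho^\#}=\hat\rho\int_0^\beta\frac{dt}{1-t\hat r}.$$

**Theorem 1.** *Assume* (A) *and* (B)*, and also* (V) *if $p=\frac12$. In the bulk and at the edge, for every $L>0$,*
$$P(L)=Ze^{-c(0)L/2}\times\begin{cases}\frac12\big[\operatorname{Det}(I+H_L)+\operatorname{Det}(I-H_L)\big],&p<\frac12,\\[2pt] \operatorname{Det}(I+H_L),&p=\frac12,\\[2pt] \frac12\big[\operatorname{Det}(I+H_L)-\operatorname{Det}(I-H_L)\big],&p>\frac12.\end{cases}$$

### 2.3. Asymptotics

We say that *the expansion holds* if $P(L)\sim Ce^{-\kappa_1L}$ as $L\to\infty$, for some real $\kappa_1$ and $C\neq0$. When $C>0$ we have $\kappa_2=\log C$.

**Theorem 2.** *In the bulk and at the edge, the expansion holds in the following cases.*

(i) *For $p<\frac12$, under* (A) *and* (B)*, with $\kappa_1=c(0)/2$ and $C=Z$.*

(ii) *For $p=\frac12$, under* (B) *and* (V)*, with $\kappa_1=c(0)/2$ and $C=Z$.*

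(iii) *For $p>\frac12$, under* (C)*, with*
$$\kappa_1=\frac{c(0)}2+\phi,\qquad C=Z\,\frac{b(-i\phi)\,f(i\phi)^2}{2\phi\beta M'(\phi)} .$$

**Remark.** This contains Theorems 1 and 3 of [12], apart from one sign. For a probability density, $\Theta=\sum_n\beta^nn^{-2}\int x(\rho^{*n})^2dx$, and the arXiv version of [12] prints $+\Theta/2$ where we have $-\Theta/2$. The minus sign is forced, because translating $\rho$ by $y$ has the same effect as replacing $L$ by $L+y$.

**Theorem 3.** *Suppose that $\int e^{\gamma|x|}|\rho|<\infty$ for some $\gamma>0$, and that* (B) *and* (V) *hold at $p=\frac12$. Let $\mathcal I$ consist of $(0,\frac12]$ and those $p>\frac12$ for which* (C) *holds with $\phi<\gamma$. Then $\mathcal I$ is open, and $\kappa_1$ and $C$ are real analytic on $\mathcal I$. On each compact subset of $\mathcal I$ there is a $\delta>0$ such that, uniformly in $p$,*
$$P(L)=Ce^{-\kappa_1L}\big(1+O(e^{-\delta L})\big).$$

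For a probability density, $\mathcal I$ contains every $p$ with $\beta M(\gamma)>1$.

### 2.4. Sharpness

**Theorem 4.**

(a) *In the bulk, let $p<\frac12$ and assume* (B)*. The expansion holds if and only if* (A) *holds.*

(b) *In the bulk, let $p=\frac12$ and let $\rho$ be a probability density that is nonincreasing on $[0,\infty)$. The expansion holds if and only if $\rho$ has finite variance.*

(c) *In the bulk or at the edge, let $p>\frac12$ and let $\rho$ be a probability density satisfying* (A)*. Then*
$$P(L)\sim\tfrac12Ze^{-c(0)L/2}\int_L^\infty h .$$
*The expansion holds if and only if Cramér's condition holds.*

(d) *For every $p>\frac12$ there is a signed bulk $\rho$ with the following properties. It has all exponential moments, $\hat\rho(k)<1$ for real $k\neq0$, $\sigma^2>0$, and $\beta M=1$ has a simple positive root. Nevertheless, $P(L)$ takes both signs for arbitrarily large $L$.*

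A unimodal even density satisfies $|x|\rho\le\frac12$, and hence (A). This gives a complete classification.

**Corollary 5.** *For a unimodal probability density in the bulk, the expansion always holds for $p<\frac12$. It holds for $p=\frac12$ exactly when the variance is finite, and for $p>\frac12$ exactly under Cramér's condition.*

We do not prove necessity at $p=\frac12$ without unimodality, or at the edge for $p\le\frac12$. The GOE kernels are not integrable and remain outside our hypotheses.

## 3. Applications

### 3.1. Coalescing/annihilating Brownian motions

The examples in [12] use the Gaussian density, its convolution with a two-sided exponential, $\pi^{-1}\operatorname{sech}x$, and $2\pi^{-1/2}\exp(x-e^{2x})$. In each case $M$ tends to infinity at the end of its interval of convergence. By Theorem 3, both $\kappa_1$ and $\kappa_2$ are analytic on $(0,1)$, and the error is exponentially small. In [12], $\kappa_2$ was shown to be $C^1$ in the Gaussian case.

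### 3.2. Zeros of Gaussian power series

Here $\rho=\pi^{-1}\operatorname{sech}x$ and $p=\frac12$. By [12, Section 3.1], $xc(x)=1-(e^x+1)^{-1}-(e^{2x}+1)^{-1}$ for $x>0$. Expanding in exponentials gives
$$\int_0^\infty x^{z}c(1-xc)\,dx=\Gamma(z)\Big[(1+2^{-z})(1-2^{2-z})\zeta(z-1)-2^{1-2z}\big(\zeta(z,\tfrac34)-\zeta(z)\big)\Big].$$
Letting $z\to0$ and using (1), we find
$$e^{\kappa_2}=2^{11/24}e^{3\zeta'(-1)}\,\Gamma(\tfrac34).$$
This agrees with the numerical value $\kappa_2\approx0.0247$ in [12]. See [9] for a Painlevé approach to this kernel.

### 3.3. A heavy-tailed density

Analyticity of $\rho$ does not make the decay rate analytic in $p$. Take $\rho=\frac2\pi(1+x^2)^{-2}$ in the bulk. By Theorems 2 and 4(c), and the lower bound in (18), $-L^{-1}\log P\to c(0)/2$ for every $p$. Moreover
$$\partial_\beta c(0)=\frac1{2\pi}\int\frac{\hat\rho}{\psi}\,dk\sim\frac1{\sqrt2\,|s|}\qquad(s\to0).$$
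Since $\beta=1-s^2$, the rate has a corner at $p=\frac12$.

## 4. The proof of Theorem 1

### 4.1. Preliminaries

We identify a finite measure with its Fourier transform, called its symbol. A symbol is *plus* or *minus* if the measure is supported on $[0,\infty)$ or $(-\infty,0]$ respectively.

Let $\mathcal A$ and $\mathcal B_\gamma$ (for $\gamma>0$) be the convolution algebras with norms
$$\|u\|_1+\|(1+|x|)^{1/2}u\|_2\qquad\text{and}\qquad\|e^{\gamma|x|}u\|_1+\|u\|_\infty,$$
each with a unit adjoined. Note that $\mathcal B_\gamma\subset\mathcal A$.

In either algebra, $\|u*u\|$ is at most a constant times $\|u\|$ times the first term of the norm. Spectral radii therefore agree with those in the corresponding $L^1$ algebra, and the Wiener–Lévy theorem applies. In particular, a symbol that tends to $1$ at infinity and is positive on $\mathbb R$ has a logarithm in the algebra, depending analytically on the symbol. For $\mathcal B_\gamma$ one also requires that there are no zeros in $|\operatorname{Im}k|\le\gamma$.

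So for $p\ne\frac12$, conditions (A) and (B) give $c,\rho^\#,R\in\mathcal A$. Also $c-\beta r$ is a convolution of two $L^2$ functions, so $c$ is continuous.

On $L^2(0,\infty)$, let $W(u)$ and $H(u)$ have kernels $u(x-y)$ and $u(x+y)$. Then
$$W(uv)=W(u)W(v)+H(u)H(\tilde v).\tag{2}$$
The last term vanishes if $u$ is minus or $v$ is plus. The determinant ${\det}_2$ is locally Lipschitz in Hilbert–Schmidt norm [17, Chapter 9], so $\operatorname{Det}(I+H(u))$ is continuous in $u\in\mathcal A$.

### 4.2. Operator manipulation

We quote one result, [12, Proposition 10], which follows Tracy and Widom [18]. Let $K$ be antisymmetric and $C^2$ on $[x_0,x_1]^2$, and write $K_y=K(\cdot,y)$. For small $p$,
$$\operatorname{Pf}_{[x_0,x_1]}(\mathbf J-p\mathbf K)^2=\operatorname{Det}(I+2pq\,\partial_2K+F),\tag{3}$$
$$F=(pqK_{x_0}+p^2K_{x_1})\otimes\delta_{x_0}-(pqK_{x_1}+p^2K_{x_0})\otimes\delta_{x_1}.$$
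The right side of (3) is the Fredholm determinant of $I+2pq\,\partial_2K$ times the $2\times2$ determinant produced by $F$.

**Lemma 6.** *Let $Q\in C^2([0,\ell]^2)$. Suppose that at each endpoint $e$, either $Q(e,\cdot)=0$ or $Q(\cdot,e)=0$. Then $\operatorname{Det}(I+z\partial_1Q)=\operatorname{Det}(I-z\partial_2Q)$.*

*Proof.* The $n$th Fredholm coefficient on the left is the integral of $\partial_{x_1}\cdots\partial_{x_n}\det[Q(x_i,y_j)]$ over $y=x$. Integrate by parts in each variable in turn, replacing $\partial_{x_i}$ by $-\partial_{y_i}$. Each boundary term has a zero row or a zero column. ∎

*Bulk determinants.* Let $\ell=L/2$ and let $T$ have kernel $\rho(x-y)$ on $[-\ell,\ell]$. Let $T^\pm$ have kernels $\rho(x-y)\pm\rho(x+y)$ on $[0,\ell]$, and put
$$D_\pm=\operatorname{Det}(I-\beta T^\pm).\tag{4}$$
Then $D_+D_-=\operatorname{Det}(I-\beta T)$. For $Q(x,y)=\int_y^\ell T^-(x,z)\,dz$ we have
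$$\partial_2Q=-T^-,\qquad \partial_1Q=T^+(x,y)-T^+(x,\ell).$$
Lemma 6 and the formula for a rank one perturbation give, whenever $I-\beta T$ is invertible,
$$D_-/D_+=g:=\big((I-\beta T)^{-1}\mathbf 1\big)(\ell).\tag{5}$$

*Edge determinants.* Let $\Gamma$ have kernel $\rho(x+y-L)$ on $(0,\infty)$, and put
$$D_\pm=\operatorname{Det}(I\mp\lambda\Gamma).\tag{6}$$
For $u\in C_c^\infty$ and $Q(x,y)=\int_0^yu(x+z)\,dz$ we have
$$\partial_2Q=u(x+y),\qquad\partial_1Q=u(x+y)-u(x).\tag{7}$$
Apply Lemma 6 on a large interval. If $\int_0^\infty|u|<1$, it gives
$$\frac{\operatorname{Det}(I-H(u))}{\operatorname{Det}(I+H(u))}=1-\int_0^\infty(I+H(u))^{-1}u=\big((I+H(u))^{-1}\mathbf 1\big)(0).\tag{8}$$
By continuity, (8) holds for all $u\in\mathcal A$ with $\int_0^\infty|u|<1$.

**Proposition 7.** *For $0<p<1$,*
$$P=\frac{D_++sD_-}{2q}\quad\text{in the bulk},\qquad P=\frac{(\sqrt q+\sqrt p)D_++(\sqrt q-\sqrt p)D_-}{2\sqrt q}\quad\text{at the edge}.$$
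*At the edge we assume* (A)*, and the existence of $P$ is part of the claim.*

*Proof.* Both sides are analytic in $p\in(0,1)$ and tend to $1$ as $p\to0$; for $P$ at the edge this is shown below. It therefore suffices to compare their squares for small $p$.

*Bulk.* Put $o(x)=\int_0^{x+\ell}\rho+\int_0^{x-\ell}\rho$, an odd function, and $G=(I-\beta T)^{-1}$. In (3) we have $2pq\,\partial_2K=-\beta T$ and
$$F=p\,o\otimes(\delta_{-\ell}-\delta_\ell)+ps\,T\mathbf 1\otimes(\delta_{-\ell}+\delta_\ell).$$
With $v=Go$, parity gives
$$P^2=D_+D_-\big(1-2p\,v(\ell)\big)\big(1+2ps\,GT\mathbf 1(\ell)\big).$$
Here $GT\mathbf 1(\ell)=(g-1)/\beta$. Differentiating $v-\beta Tv=o$ gives $v'=(1-\beta v(\ell))\,Go'$. We integrate this over $[0,\ell]$ and use
$$\int_0^\ell Go'=\tfrac12\langle G\mathbf 1,o'\rangle=(g-1)/\beta$$
to obtain $\beta v(\ell)=1-1/g$. Hence $P^2=D_+D_-(1+sg)^2/(4q^2g)$, and (5) gives the result.

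*Edge.* Translate the interval to $[0,\infty)$, so that $\rho$ becomes $\rho(\cdot-L)$ and $\Phi=\mathbf 1-\Gamma\mathbf 1$. Put $\mu=\Gamma\mathbf 1(0)$. From the definition of $K$,
$$\partial_2K=-2\Gamma^2-\Phi\otimes\delta_0\Gamma,\qquad K_\infty=-\Gamma\mathbf 1,\qquad K_0=\mu\Phi+2\Gamma^2\mathbf 1-\Gamma\mathbf 1 .$$
On $[0,x_1]$, formula (3) is therefore the determinant of the truncation of $I-\beta\Gamma^2$, times a $3\times3$ determinant.

Let $x_1\to\infty$. The truncations of $\Gamma^2$ converge in trace norm on $L^2$. They also converge in operator norm on $C[0,\infty]$, where $\Gamma$ is compact. So both factors converge locally uniformly for complex $p$ outside a discrete set. By the maximum principle and Vitali's theorem, the Pfaffians converge to an entire function $P$ of $p$, equal to $1$ at $p=0$.

Put $g_j=\delta_0\Gamma^j(I-\beta\Gamma^2)^{-1}\mathbf 1$. Then $g_0=1+\beta g_2$ and $g_1=\mu+\beta g_3$. By (8),
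$$g_0\pm\lambda g_1=(D_-/D_+)^{\pm1},\qquad\text{and so}\qquad\beta g_2^2-g_1^2=-2g_2 .$$
Apply $(\delta_0\Gamma,\delta_0,\delta_\infty)(I-\beta\Gamma^2)^{-1}$ to $\Phi$, $\Gamma\mathbf 1$ and $\Gamma^2\mathbf 1$. This gives the vectors
$$v_0=(g_1-g_2,\ g_0-g_1,\ 1),\qquad v_1=(g_2,g_1,0),\qquad v_2=(g_3,g_2,0).$$
The limiting $3\times3$ matrix has columns
$$C_1=e_1-2pq\,v_0,\quad C_2=e_2+pq(\mu v_0+2v_2)-pv_1,\quad C_3=e_3-p^2(\mu v_0+2v_2)+pv_1 .$$
Add $\frac pqC_2$ to $C_3$, then $\frac\mu2C_1$ to $C_2$, and then $2pq$ times the new $C_3$ to $C_1$. The last row becomes $(0,0,1)$. With $\tau=2pq+2p^2s$, the determinant is
$$\begin{vmatrix}1-2pqg_1+\tau g_2&\frac12g_1-pg_2\\ -2ps+\tau g_1-2pq\beta g_2&1+2pqg_2-pg_1\end{vmatrix}=1-2pg_1+4pqg_2+ps(\beta g_2^2-g_1^2).$$
This equals $(s+g_0-\beta g_1)/(2q)$. Multiplying by $D_+D_-$ gives
$$P^2=\frac{(1+\lambda)D_+^2+2sD_+D_-+(1-\lambda)D_-^2}{4q}.$$
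Since $1\pm\lambda=(\sqrt q\pm\sqrt p)^2$ and $s=q-p$, this is the required square. ∎

### 4.3. Wiener–Hopf representation

**Proposition 8.** *Assume* (A)*,* (B) *and $p\ne\frac12$. Then*
$$D_\pm=\varkappa^{\pm1/2}\exp\Big(-\frac{c(0)L}2+\frac12\int_0^\infty xc^2\,dx-\frac\Theta2\Big)\operatorname{Det}(I\pm H_L).$$
*In the bulk $\varkappa=|s|$ and $\Theta$ is replaced by $0$. At the edge $\varkappa=|s|/(1+\lambda)$.*

*Proof.* Both sides are continuous when $\rho$ is approximated in $\mathcal A$ and locally uniformly. For fixed $\rho$, they are analytic in $\lambda$ from $0$ up to the given value. We may thus assume that $\rho\in C_c^\infty$ and that $\lambda$ is small. It is then enough to compute $D_+D_-$ and $D_+/D_-$.

*The product.* All the symbols below come from measures with exponential moments. Call a symbol *smooth* if its measure has a density all of whose derivatives have these moments. Smooth symbols form an ideal, and their Hankel operators are trace class. If $v$ is smooth, (2) gives
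$$\operatorname{tr}[W(u),W(v)]=\frac i{2\pi}\int u'(k)v(k)\,dk.\tag{9}$$

Choose $u=e^{ikL}$ and $v=\beta\hat\rho\,e^{-ikL}$ in the bulk. Choose $u=\lambda\hat\rho\,e^{ikL}$ and $v=\tilde u$ at the edge. In both cases $v$ is smooth, $uv=1-\psi$, and
$$\det\big(I-H(u)H(\tilde v)\big)=D_+D_-,\qquad H(v\tilde f/f)=H(\tilde u\tilde f/f)=H_L .$$
For the last identity in the bulk, note that $\psi\tilde f/f=\tilde f^2$ is minus.

Put $\xi=u/\tilde f$, $\eta=v/f$, $X=W(\xi)$ and $Y=W(\eta)$. By (2),
$$I-H(u)H(\tilde v)=W(\tilde f)(I+XY)W(f),\qquad I-H_L^2=W(\tilde f)(I+YX)W(f).$$
Hence
$$\log\frac{D_+D_-}{\det(I-H_L^2)}=\log\det\big[(I+XY)(I+YX)^{-1}\big]=\int_0^1\operatorname{tr}\big[X,\,Y(I+tXY)^{-1}\big]dt .$$
By (2) again, $Y(I+tXY)^{-1}$ differs from $W(\eta/(1+t\xi\eta))$ by a trace class operator. This difference does not affect the trace of the commutator. Using (9) and $1+\xi\eta=1/\psi$, the last integral equals
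$$\frac1{2\pi i}\int\Big(\frac{u'}u-\frac{(\tilde f)'}{\tilde f}\Big)\log\psi\,dk=-c(0)L-\Theta+\int_0^\infty xc^2\,dx.\tag{10}$$

*The quotient.* Formula (8) can be restated as follows. Suppose that $n-1$ is the transform of a function in $L^1(0,\infty)$ and that $n+u\tilde n$ is minus. That function is then $-(I+H(u))^{-1}u$, and so
$$n(0)=\operatorname{Det}(I-H(u))/\operatorname{Det}(I+H(u)).\tag{11}$$

At the edge, take this $n$ for $u=\lambda\hat\rho\,e^{ikL}$, so that $n(0)=D_+/D_-$. Put $\nu=n+u\tilde n$ and $n_1=\tilde\nu/f$. Since $\tilde\nu-\tilde u\nu=\psi\tilde n$,
$$n_1-(\tilde u\tilde f/f)\,\tilde n_1=\tilde f\tilde n,$$
which is minus. By (11),
$$\frac{\operatorname{Det}(I+H_L)}{\operatorname{Det}(I-H_L)}=n_1(0)=\frac{1+\lambda}{|s|}\,\frac{D_+}{D_-}.$$

In the bulk, work on $[0,L]$. Let $y=\beta(I-\beta T)^{-1}\big(\rho+\rho(L-\cdot)\big)$, and let $n$ be the symbol of $\delta_0+\delta_L+y$. Then $n(0)=2g$. The measure with symbol $\psi n$ vanishes on $(0,L)$ and is symmetric about $L/2$. So $\psi n=\nu+e^{ikL}\tilde\nu$, where $\nu-1$ is the transform of a function in $L^1(-\infty,0)$. For $n_1=\tilde\nu/f$ we obtain
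$$n_1+e^{-ikL}(\tilde f/f)\,\tilde n_1=\tilde f\tilde n,\qquad\text{and hence}\qquad n_1(0)=|s|g.\tag{12}$$
The symbol $\tilde f\tilde n$ is minus, so (11) and (5) give the quotient. ∎

We have $|s|=\exp(-\int_0^\infty c)$, and at the edge $\varkappa=|\sqrt q-\sqrt p|/(\sqrt q+\sqrt p)$. Propositions 7 and 8 therefore prove Theorem 1 for $p\ne\frac12$.

### 4.4. The case $p=\frac12$

We first separate a pair of zeros from $\psi$. Let $0\le a<N$, and suppose that
$$\chi=\psi\,\frac{k^2+N^2}{k^2+a^2}$$
is a positive element of $\mathcal A$. Write $\chi=e^{-\hat d}$, and define $f_0$ from $d$ as $f$ was defined from $c$. Then
$$c(x)=\frac{e^{-a|x|}-e^{-N|x|}}{|x|}+d(x),\qquad f=\frac{a-ik}{N-ik}f_0,$$
$$R=\frac{a+ik}{a-ik}\,m,\qquad m=b\,\frac{N-ik}{N+ik}\,\frac{\tilde f_0}{f_0}.\tag{13}$$
Frullani's integral shows that, both for $a>0$ and for $a=0$, expression (1) equals
$$\frac{N+a}{2qN}\,\frac{f_0(0)^{1/2}f_0(iN)}{f_0(ia)}\exp\Big(\frac12\int_0^\infty xd^2\,dx\Big).\tag{14}$$

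If $\beta M(a)=1$, differentiating twice in $x$ shows that
$$\psi=\beta(k^2+a^2)\,\hat r_a,\qquad r_a(x)=\int_{|x|}^\infty\frac{\sinh a(y-|x|)}{a}\,r(y)\,dy.\tag{15}$$
This includes the case $a=0$, $\beta=1$. Under (V), $|r_0|$ has an even integrable majorant that is nonincreasing in $|x|$. Hence $r_0\in\mathcal A$, and $\hat r_0(0)=\sigma^2/2$. So at $p=\frac12$ we may take $a=0$ and $N=1$. In particular $R\in\mathcal A$, and the integral in (1) converges absolutely. Also $\Theta$ is finite, since $x\rho$ and $\rho^\#$ are in $L^2$.

Next, the symbols $e_a=a/(a-ik)$, $0<a\le1$, are bounded in $\mathcal A$. We claim that
$$e_au\to0\ \text{ in }\mathcal A\text{ as }a\to0,\qquad\text{whenever }u\in\mathcal A\text{ and }u(0)=0.\tag{16}$$
By density we may assume that the measure has compact support. Then $u=-ikv$ with $v\in\mathcal A$, and $e_au=a(1-e_a)v\to0$.

Now let $p\uparrow\frac12$ with $L$ fixed. Take $N=1$ and define $a>0$ by $s^2=\beta a^2\sigma^2/2$. Then $\psi=\beta\big(k^2\hat r_0+a^2\hat r_0(0)\big)$, and by (16)
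$$\frac{\psi}{k^2+a^2}=\beta\hat r_0-\beta e_a\tilde e_a\big(\hat r_0-\hat r_0(0)\big)\longrightarrow\hat r_0\quad\text{in }\mathcal A .$$
Thus $\chi$, $d$ and $m$ converge in $\mathcal A$ to their values at $p=\frac12$. The numbers $c(0)$ and $\Theta$ converge by dominated convergence, so $Z$ converges by (14).

By (13),
$$R=2m(0)e_a-m+2e_a\big(m-m(0)\big),\qquad m(0)\to1 .$$
The last term tends to zero by (16). Hence
$$H_L=m(0)e^{-aL}\,\zeta_a\otimes\zeta_a+H',\qquad\zeta_a(x)=\sqrt{2a}\,e^{-ax},$$
where the symbol of $H'$ converges in $\mathcal A$ to that of $H_L^*$, the operator $H_L$ at $p=\frac12$.

The unit vectors $\zeta_a$ tend weakly to zero, so $\|H'\zeta_a\|\to0$. Therefore $I\pm H_L$ differs by $o(1)$ in trace norm from the product of $I\pm H'$ and $I\pm m(0)e^{-aL}\zeta_a\otimes\zeta_a$. It follows that
$$\operatorname{Det}(I+H_L)\to2\operatorname{Det}(I+H_L^*),\qquad\operatorname{Det}(I-H_L)\to0 .$$
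Since $P$ is continuous in $p$, this proves Theorem 1 at $p=\frac12$. ∎

## 5. The proofs of Theorems 2 and 3

### 5.1. Asymptotics

Put $\omega(L)=\int_L^\infty|h|$. Since $R\in\mathcal A$,
$$\|H_L\|\le\omega(L)\to0,\qquad\|H_L\|_2^2=\int_L^\infty(x-L)h^2\,dx\to0 .$$
Parts (i) and (ii) of Theorem 2 follow at once. Separating odd and even powers in the trace expansion of $\log\operatorname{Det}(I\pm H_L)$ gives
$$\tfrac12\big[\operatorname{Det}(I+H_L)-\operatorname{Det}(I-H_L)\big]=\tfrac12\int_L^\infty h+O\big(\omega\|H_L\|_2^2+\omega^3\big).\tag{17}$$

For (iii), take $a=\phi<N$. By (C), $r_a\in\mathcal B_a$. The symbol $\chi=\psi+\beta(N^2-a^2)\hat r_a$ has no zeros in $|\operatorname{Im}k|\le a$, so $d$ and $m$ lie in $\mathcal B_a$.

Let $\mathsf m$ be the density of $m$ on $(0,\infty)$. From $R=-m+2e_am$ we obtain, for $x>0$,
$$h(x)=2a\,m(-ia)e^{-ax}+h_0(x),\qquad h_0(x)=-\mathsf m(x)-2a\int_x^\infty e^{a(y-x)}\mathsf m(y)\,dy .$$
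Consequently
$$\int_L^\infty|h_0|\le3\int_L^\infty e^{a(y-L)}|\mathsf m(y)|\,dy=o(e^{-aL}).$$
So (17) equals $m(-ia)e^{-aL}+o(e^{-aL})$. Finally $R=b\tilde f^2/\psi$, and therefore
$$2a\,m(-ia)=\lim_{k\to-ia}(a-ik)R=\frac{b(-ia)f(ia)^2}{\beta M'(a)} .$$
This is nonzero; at the edge, $b(-ia)\neq0$ because $b(ia)b(-ia)=1$. ∎

### 5.2. Regularity in $p$

We argue near a point $p_0\in\mathcal I$, and fix $N>\gamma$.

*The case $p_0<\frac12$.* For $p$ near $p_0$, $\psi$ has no zeros in a thin strip $|\operatorname{Im}k|\le\gamma'$. So $c$ and $R$ are analytic functions of $p$ with values in $\mathcal B_{\gamma'}$. Then $\omega(L)$ and $\|H_L\|_2$ are uniformly exponentially small.

*The case $p_0>\frac12$.* The simple root $a=\phi(p)$ is analytic in $p$. Choose $\gamma'\in(\phi(p_0),\gamma)$ so that, at $p_0$, there are no other zeros in $|\operatorname{Im}k|\le\gamma'$. By (15), $\chi$ is analytic in $p$ with values in $\mathcal B_{\gamma'}$, and it is invertible near $p_0$. Hence (C) persists, and $d$ and $m$ are analytic. Now $h_0$ is bounded and $\int_L^\infty|h_0|=O(e^{-\gamma'L})$, so (17) gives the error term.

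*The case $p_0=\frac12$.* The function $1-1/M(z)=\sigma^2z^2/2+\cdots$ is even. So $\beta M(\phi)=1$ has an analytic solution $\phi(p)$ with the sign of $p-\frac12$. Put $a=|\phi|$. Since $\chi$ depends only on $a^2$, it is analytic in $p$ and invertible in $\mathcal B_{\gamma'}$ for small $\gamma'$. In particular (C) holds for $p$ slightly above $\frac12$.

By (13),
$$c(0)=N-a+d(0),\qquad m(-ia)=b(-ia)\,\frac{N-a}{N+a}\,\frac{f_0(ia)}{f_0(-ia)} .$$
Together with (14), this gives one formula for all three regimes in the bulk:
$$\kappa_1=\frac{N+\phi+d(0)}2,\qquad C=\frac{N-\phi}{2qN}\,\frac{f_0(0)^{1/2}f_0(iN)}{f_0(-i\phi)}\exp\Big(\frac12\int_0^\infty xd^2\,dx\Big).$$
Both expressions are analytic in $p$.

At the edge, $C$ has the additional factor $\sqrt q\,e^{-\Theta/2}$, multiplied by $b(-ia)$ when $p>\frac12$. Let
$$\Lambda(z)=\log\frac{\hat\rho(-iz)}{\hat\rho(iz)},$$
which is odd and analytic near $0$. Since $\beta M(a)=1$, we have $b(-ia)=e^{-\Lambda(a)/2}$. By Parseval's identity,
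$$\Theta=-\frac1{2\pi i}\int\frac{\hat\rho'}{\hat\rho}\log\psi\,dk .$$
So for small fixed $\epsilon>0$, $\Theta$ equals an analytic function of $p$ plus $-J(a)/4\pi$, where
$$J(a)=\int_{-\epsilon}^{\epsilon}\Lambda'(ik)\log(k^2+a^2)\,dk .$$
Differentiating,
$$J'(a)=2\pi\Lambda'(a)-4\Lambda'(a)\arctan\frac a\epsilon+2a\int_{-\epsilon}^\epsilon\frac{\Lambda'(ik)-\Lambda'(a)}{k^2+a^2}\,dk .$$
The last two terms are odd and analytic in $a$. Hence $\Theta+\frac12\Lambda(a)$ is analytic in $p$. On both sides of $\frac12$, the additional factor is therefore $e^{-\Lambda(\phi)/4}$ times the same analytic function.

For the error term, $H_L$ is a rank one operator with eigenvalue $m(-ia)e^{-aL}$, plus the Hankel operator of $h_0$. The latter has trace and Hilbert–Schmidt norm $O(e^{-\gamma'L/2})$. So, uniformly in $p$,
$$\operatorname{Det}(I\pm H_L)=1\pm m(-ia)e^{-aL}+O(e^{-\gamma'L/2}).$$
At $p=\frac12$ itself, $h=h_0$ and the rank one term is absent. Restricting to $a<\gamma'/4$ completes the proof. ∎

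## 6. Further proofs: Theorem 4

The sufficiency statements are contained in Theorem 2.

### 6.1. Necessity for $p<\frac12$

The derivation of (12) uses only $\rho\in L^1$ and (B). Since $\int_L^\infty|h|\to0$, it gives $sg\to1$. By Proposition 7,
$$\log P=\tfrac12\log(D_+D_-)+O(1).$$

Let $S$ be convolution by $\beta\rho$ on $L^2(\mathbb R)$, and let $\Pi$ be the projection onto $L^2[0,L]$. Put $\varphi(t)=\log(1-t)+t+\epsilon t^2$. On the convex hull of the spectrum of $S$, this function is concave for small $\epsilon>0$ and convex for large $\epsilon$.

Jensen's inequality in an eigenbasis of $\Pi S\Pi$ (Berezin's inequality) gives $\operatorname{tr}\varphi(\Pi S\Pi)\ge\operatorname{tr}\Pi\varphi(S)\Pi$ in the concave case, and the reverse in the convex case. Evaluating the traces, we find constants $\epsilon_1,\epsilon_2>0$ such that
$$\epsilon_1\int\min(|x|,L)\rho^2\le\log(D_+D_-)+c(0)L\le\epsilon_2\int\min(|x|,L)\rho^2 .$$
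If (A) fails, the middle term is $o(L)$ and tends to infinity. So the expansion fails. ∎

### 6.2. Necessity for $p=\frac12$

Here $P=D_+$ and $\psi=1-\hat\rho$. We bound $P$ from above by an integral whose integrand has one sign.

**Step 1: the local index.** By Khintchine's theorem, $\rho$ is a mixture of centred uniform laws. Thus $\psi(k)=\int j(kx)\,\varpi(dx)$ for a probability measure $\varpi$, where $j(y)=1-\sin y/y$. With $k=e^t$, put
$$\alpha(t)=\frac{k\psi'(k)}{\psi(k)},\qquad\varepsilon(t)=2-\alpha(t)=\frac1{\psi(k)}\int\Big(2+\cos kx-\frac{3\sin kx}{kx}\Big)\varpi(dx).$$
The function $2+\cos y-3\sin y/y$ is positive for $y>0$, because $y-3\sin y/(2+\cos y)$ has derivative $(1-\cos y)^2/(2+\cos y)^2$. It is comparable to $\min(y^4,1)$, while $j(y)$ is comparable to $\min(y^2,1)$. Hence $\varepsilon$ is positive, bounded and continuous, and
$$\varepsilon(t+u)\le C_0e^{4|u|}\varepsilon(t)\qquad(t,u\in\mathbb R).$$
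Since $\psi(k)/k^2\to\sigma^2/2\le\infty$ as $k\to0$, the variance is finite exactly when $\int_{-\infty}^0\varepsilon<\infty$.

**Step 2: the phase.** Let $w(t)=2\pi^{-2}\log\coth(|t|/2)$, a probability density with exponential tails. Integration by parts in the Hilbert transform of $\log\psi$ gives Bode's relation
$$\int_0^\infty c(x)\sin kx\,dx=\frac\pi4\,\theta(t),\qquad\theta=w*\alpha=2-w*\varepsilon .$$
Convolutions of even unimodal densities are unimodal, so $c=\sum_n\rho^{*n}/n$ is nonincreasing on $(0,\infty)$. Therefore $\theta\ge0$. Also
$$\int_t^0\theta=\int_t^0\alpha+O(1)\to\infty\qquad(t\to-\infty),$$
because $\psi(0)=0$.

**Step 3: comparison.** There are arbitrarily small $k_0=e^{t_0}$ with $\psi(k_0)=\max_{[0,k_0]}\psi$. For such a $k_0$ put $\psi_1(k)=\psi(\max(|k|,k_0))\ge\psi(k)$. We mark the objects built from $\psi_1$ by the index $1$. Unless stated otherwise, $O(1)$ is uniform in $k_0$ and $L$.

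The symbol $\psi_1$ is locally Lipschitz and agrees with $\psi$ outside a compact set, so it lies in $\mathcal A$. Proposition 8 thus applies to it, with $\beta=1-\psi(k_0)$. Operator monotonicity gives $0<D_\pm\le D_{\pm,1}$. Since $\alpha\le2$,
$$0\le c(0)-c_1(0)\le\frac1\pi\int_0^{k_0}2\log\frac{k_0}k\,dk=\frac{2k_0}\pi .$$

Letting $\beta\uparrow1$ in Section 6.1 gives $D_+D_-\ge e^{-c(0)L}$. For fixed $k_0$, Proposition 8 gives $D_-\le D_{-,1}=O(e^{-c_1(0)L/2})$. Letting $k_0\to0$, we conclude that $\liminf L^{-1}\log P\ge-c(0)/2$. So if the expansion holds, then $2\log P(L)+c(0)L$ is bounded below on $(0,\infty)$.

We now bound this quantity from above. We have $\alpha_1=\alpha\mathbf 1_{t>t_0}$, and so
$$\int\big|\theta_1-\theta\mathbf 1_{t>t_0}\big|\,dt=O(1).$$
The sine transform of $xc_1$ is $\frac12(\log\psi_1)'$. Parseval's identity and Fourier inversion then give
$$\int_0^\infty c_1(xc_1-1)\,dx=-\frac14\int\theta_1(2-\alpha_1)\,dt=-\frac14\int_{t_0}^\infty\theta\varepsilon\,dt+O(1).$$
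The symbol $R_1=e^{i\pi\theta_1/2}$ (for $k>0$) has modulus one. So $H_{L,1}$ is a self-adjoint contraction, and ${\det}_2(I+H_{L,1})\le1$. Proposition 8 now yields
$$2\log P(L)+c(0)L\le\frac{2k_0L}\pi-\frac14\int_{t_0}^\infty\theta\varepsilon\,dt+\int_L^\infty h_1+O(1).$$

Average this inequality over $L$ against $k_0e^{-k_0L}\,dL$. The term containing $h_1$ becomes $\int_0^\infty(1-e^{-k_0x})h_1\,dx$. By Parseval's identity, its modulus is at most
$$\frac1{\pi}\int_0^\infty|R_1(k)-1|\,\frac{k_0}{k\,|k_0+ik|}\,dk=O(1),$$
where we used $|R_1-1|\le\min(2,\frac\pi2|\theta_1|)$ and $\int_{-\infty}^{t_0}|\theta_1|=O(1)$. Letting $k_0\to0$, we see that the expansion implies
$$\int_{-\infty}^0\theta\varepsilon\,dt<\infty .$$

**Step 4: conclusion.** By Step 1, there is an $\varepsilon_0>0$ such that $\varepsilon(t)\le\varepsilon_0$ forces $\theta=2-w*\varepsilon\ge1$ on $[t-1,t+1]$. Each $t$ with $\varepsilon(t)=\varepsilon_0$ then contributes a fixed positive amount to $\int_{t-1}^{t+1}\theta\varepsilon$. So $\varepsilon-\varepsilon_0$ has constant sign near $-\infty$.

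If that sign is positive, then $\int_{-\infty}^0\theta<\infty$, which contradicts Step 2. It is therefore negative. Hence $\theta\ge1$ near $-\infty$ and $\int_{-\infty}^0\varepsilon<\infty$, so the variance is finite. ∎

### 6.3. Probability densities with $p>\frac12$

Let $(S_n)$ be the random walk with step density $r$, and let $\tau$ be its first entrance time into $(0,\infty)$. By [10, XVIII.3], $f=1-\hat\nu$, where $\nu(dx)=\mathbb E[\beta^\tau;S_\tau\in dx]$. This measure has mass $1-|s|$ and dominates $\beta r$ on $(0,\infty)$.

So $b/f$ is the symbol of a finite positive measure $U$ with unbounded support on the right. Since $R=(1-\hat\nu(-k))\hat U$, the tail $\bar U(L)=U(L,\infty)$ satisfies
$$|s|\,\bar U(L)\le\int_L^\infty h\le\omega(L)\le2\bar U(L).\tag{18}$$
Together with (17), this proves the equivalence in (c).

Now suppose that the expansion holds. Then $\bar U(L)\asymp e^{-\phi L}$ for some $\phi>0$. Write $\nu(z)=\int e^{zx}\nu(dx)$. As $z\uparrow\phi$,
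$$b(-iz)\sum_{n\ge0}\nu(z)^n=\int e^{zx}\,U(dx)\asymp\frac1{\phi-z}.$$
In particular $\nu(z)<1$ for $z<\phi$, and
$$1-\beta M(z)=\big(1-\nu(z)\big)\big(1-\nu(-z)\big)>0 .$$
At the edge, $b(iz)b(-iz)=\beta M(z)<1$ and both factors are bounded below. So $b(-iz)\asymp1$ in either case. It follows that $1-\beta M(z)\asymp\phi-z$. By monotone convergence and convexity, $\beta M(\phi)=1$ and $M'(\phi)<\infty$. ∎

### 6.4. A signed counterexample

Fix $p>\frac12$, and put $\phi_0=\sqrt{\log(1/\beta)}$ and $k_0=\phi_0+2$. Define $\rho$ by
$$\hat\rho(k)=e^{-k^2}+\frac{k^2}{2k_0^2}\Big(e^{-n(k-k_0)^2}+e^{-n(k+k_0)^2}\Big).$$
For large $n$ we have $\sigma^2>0$, and $\hat\rho(k)<1$ for real $k\ne0$. As $n\to\infty$, $M(z)\to e^{z^2}$ uniformly in a complex neighbourhood of $[0,\phi_0+1]$. So the first positive root of $\beta M=1$ is simple and close to $\phi_0$.

On the other hand,
$$\hat\rho(k_0+z/\sqrt n)\to e^{-k_0^2}+\tfrac12e^{-z^2}$$
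locally uniformly. By Hurwitz's theorem, $\psi$ has a zero within $O(n^{-1/2})$ of $k_0$. Fix a large $n$. The zeros of $\psi$ nearest to the real axis are finite in number and lie at some distance $\delta>0$ from it. None of them is purely imaginary.

Write $R=\tilde f^2+\beta\hat\rho\,\tilde f^2/\psi$. The first term is minus and does not contribute to $h$. The second decays rapidly in horizontal strips of the lower half-plane, where $\tilde f\ne0$. Shifting the inversion contour past the nearest zeros gives, for some integer $l\ge0$,
$$\int_L^\infty h=L^le^{-\delta L}\big(\Xi(L)+o(1)\big),\qquad\omega(L)=O(L^le^{-\delta L}).$$
Here $\Xi$ is a nonzero real trigonometric sum with no constant term, so $\liminf\Xi<0<\limsup\Xi$. By Theorem 1 and (17), $P(L)$ takes both signs for arbitrarily large $L$. ∎
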